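\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\sh}{sh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\bg}{\bm{\gamma}}
\newcommand{\bzero}{\bm{0}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\KK}{\hat{K}}
\newcommand{\QQ}{\hat{Q}}
\newcommand{\mm}{\hat{\mu}}
\newcommand{\HH}{\hat{H}}
\newcommand{\vf}{\varphi}

\begin{document}

\begin{center}
{\bf\large Baxter operators and a short proof of unitarity\\[4pt]
in the Ruijsenaars hyperbolic system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
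\noindent
Belousov, Derkachov, Kharchev and Khoroshkin proved that the wave functions
of the hyperbolic Ruijsenaars system define a unitary integral transform.
We give a short proof of their theorem from the same starting point, the
eigenvalue relation for Baxter operators and duality. Positivity takes the
place of their convergence estimates, and a cancellation in an identity
between bounded operators takes the place of their delta sequence.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Ruijsenaars system: known results}

Up to a gauge transformation, the hyperbolic Ruijsenaars system \cite{R87}
is the commuting family of difference operators
\begin{equation}
M_r=\sum_{\substack{I\subset\{1,\dots,n\}\\ |I|=r}}\;
\prod_{\substack{i\in I\\ j\notin I}}
\frac{\sh\frac{\pi}{\omega_2}(x_i-x_j-\imath g)}
     {\sh\frac{\pi}{\omega_2}(x_i-x_j)}\;
\prod_{i\in I}e^{-\imath\omega_1\partial_{x_i}},\qquad r=1,\dots,n.
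\end{equation}
Throughout the paper the periods $\bo=(\omega_1,\omega_2)$ and the coupling
$g$ are real, with
\begin{equation}\label{cond}
\omega_1>0,\qquad \omega_2>0,\qquad 0<g<\omega_1+\omega_2 .
\end{equation}
We follow the notation of \cite{III}. Let $S_2(z)=S_2(z|\bo)$ be the double
sine function and $g^*=\omega_1+\omega_2-g$. Put
\begin{equation}
\begin{gathered}
\mu(x)=\frac{S_2(\imath x)}{S_2(\imath x+g)},\qquad
K(x)=\frac{1}{S_2\bigl(\frac{g^*}{2}+\imath x\bigr)
              S_2\bigl(\frac{g^*}{2}-\imath x\bigr)},\\[4pt]
d_n=\bigl[\sqrt{\omega_1\omega_2}\,S_2(g)\bigr]^{-n}.
\end{gathered}
\end{equation}
For tuples $\bx_n=(x_1,\dots,x_n)$ write $\ul{\bx}_n=x_1+\dots+x_n$ and
\begin{equation}
\mu(\bx_n)=\frac1{n!}\prod_{i\neq j}\mu(x_i-x_j),\qquad
K(\bx_n,\by_m)=\prod_{i=1}^n\prod_{j=1}^mK(x_i-y_j),
\end{equation}
and let $d\mu(\bx_n)=\mu(\bx_n)\,d\bx_n$. Integrals over $\bx_n$ are taken
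over $\R^n$. By convention $\R^0$ is a point of mass one.

The wave functions of Halln\"as and Ruijsenaars \cite{HR}, which diagonalize
the operators $M_r$, are defined by $\Psi=1$ for $n=0$ and by the recursion
\begin{equation}\label{rec}
\Psi_{\bl_n}(\bx_n)=d_{n-1}\int d\mu(\by_{n-1})\,
e^{2\pi\imath\lambda_n(\ul{\bx}_n-\ul{\by}_{n-1})}\,
K(\bx_n,\by_{n-1})\,\Psi_{\bl_{n-1}}(\by_{n-1}).
\end{equation}
The Baxter operators introduced in \cite{I} are
\begin{equation}\label{Qdef}
[Q_n(\rho)f](\bx_n)=d_n\int d\mu(\by_n)\,
e^{2\pi\imath\rho(\ul{\bx}_n-\ul{\by}_n)}\,K(\bx_n,\by_n)\,f(\by_n).
\end{equation}
The dual parameters
\begin{equation}
\hat g^*=\frac{g^*}{\omega_1\omega_2},\qquad
\hat{\bo}=\Bigl(\frac1{\omega_2},\frac1{\omega_1}\Bigr)
\end{equation}
again satisfy \eqref{cond}, and passing to them twice returns $(g,\bo)$. We
write $\mm$, $\KK$, $\hat d_n$, $\QQ_n$ for the above objects taken at the
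dual parameters. The following theorem is the only result about the wave
functions that we quote. It is also the starting point of \cite{III}.

\begin{theorem*}[{\cite[Theorems 4 and 5]{II}}]
For $\rho\in\R$ and $\bx_n,\bl_n\in\R^n$ the integrals defining
$\Psi_{\bl_n}$ and $Q_n(\rho)\Psi_{\bl_n}$ converge absolutely, and
\begin{align}
Q_n(\rho)\,\Psi_{\bl_n}(\bx_n)&=\KK(\rho,\bl_n)\,\Psi_{\bl_n}(\bx_n),
\label{Q}\\[4pt]
\Psi_{\bl_n}(\bx_n;g|\bo)&=\Psi_{\bx_n}(\bl_n;\hat g^*|\hat{\bo}).
\label{duality}
\end{align}
\end{theorem*}

Relation \eqref{Q} at the dual parameters, combined with \eqref{duality},
gives
\begin{equation}\label{dualQ}
\QQ_n(z)\,\Psi_{\bl_n}(\bx_n)=K(z,\bx_n)\,\Psi_{\bl_n}(\bx_n),\qquad z\in\R,
\end{equation}
where $\QQ_n(z)$ acts on the variables $\bl_n$.

We need three elementary properties of the building blocks. They are checked
in Appendix~\ref{app} and hold equally at the dual parameters.
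\begin{itemize}
\item[(a)] On $\R$ the function $K$ is even, continuous and strictly
positive, and it tends to zero at infinity. Also $d_n>0$ and
$\hat d_n=d_n^{-1}$.
\item[(b)] On $\R^n$ the function $\mu(\bx_n)$ is even, symmetric and
continuous. It is strictly positive off the hyperplanes $x_i=x_j$.
\item[(c)] The function $K$ is meromorphic. On the line
$\operatorname{Im}z=g^*/2$ it has no zeros and exactly one pole, a simple
pole at $z=\imath g^*/2$.
\end{itemize}
Thus the kernel in \eqref{rec} is a nonnegative function times a phase, and
the phase disappears at $\bl_n=\bzero$. Induction on $n$ gives, for real
arguments,
\begin{equation}\label{conj}
\overline{\Psi_{\bl_n}(\bx_n)}=\Psi_{-\bl_n}(\bx_n)=\Psi_{\bl_n}(-\bx_n)
\end{equation}
and the first of the bounds
\begin{equation}\label{bounds}
|\Psi_{\bl_n}(\bx_n)|\leq\Psi_{\bzero}(\bx_n),\qquad
|\Psi_{\bl_n}(\bx_n)|\leq\Psi_{\bl_n}(\bzero),
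\end{equation}
whose right-hand sides are strictly positive. The second bound is the dual
of the first, and together they give $|\Psi|\leq\Psi_{\bzero}(\bzero)$. The
recursion also shows that $\Psi$ is symmetric in $\bx_n$ and, by dominated
convergence, continuous in $\bl_n$. By duality it is symmetric in $\bl_n$
and continuous in $\bx_n$.

\subsection{Orthogonality and completeness: earlier proofs}

The relations in question are
\begin{align}
\int d\mu(\bx_n)\,\overline{\Psi_{\bl'_n}(\bx_n)}\,\Psi_{\bl_n}(\bx_n)
&=\mm^{-1}(\bl_n)\,\delta(\bl'_n,\bl_n),\label{orth}\\[4pt]
\int d\mm(\bl_n)\,\overline{\Psi_{\bl_n}(\bx'_n)}\,\Psi_{\bl_n}(\bx_n)
&=\mu^{-1}(\bx_n)\,\delta(\bx'_n,\bx_n),\label{compl}
\end{align}
where $\delta$ is the symmetrized delta function.

They were first proved for all $n$ by Belousov, Derkachov, Kharchev and
Khoroshkin \cite{III}, who adapted a method of Derkachov, Kozlowski and
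Manashov \cite{DKM}. One inserts a weight into \eqref{orth} and evaluates
the integral for complex spectral parameters. Its convergence comes from
exponential estimates and combinatorial inequalities. The weight is then
removed in a double limit. A multidimensional Sokhotski--Plemelj formula
identifies this limit with a delta function, and Fatou's lemma transfers the
result to $L^2$. Belousov and Khoroshkin \cite{BK} later obtained an
inversion formula for complex parameters and unitarity in further regimes.
They use the same delta sequence, together with decay estimates derived from
the difference operators. For related results on Toda chains see
\cite{Ko,SS}.

In the proof below the weight stays fixed and all spectral parameters stay
real. The weighted transform is a bounded operator $A$, and the weighted
integral computes $AA^*$. The dual Baxter operators then determine $A^*A$,
which is what the theorem asks for.

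The weighted integral and the recurrence that evaluates it are due to
\cite[Section~2]{III}, as is the use of duality to pass from one transform
to the other. We include a full derivation of the case we need. The
prototype of this integral is Stade's identity for Whittaker functions
\cite{St}; see \cite{GLO} for its relation to Baxter operators. The bounds
\eqref{bounds} are analogues of the standard majorization of spherical
functions, and the use of the Stone--Weierstrass theorem in Plancherel theory
is classical, see e.g.\ \cite{Y}. What we add is the convergence argument of
Section~\ref{sec:conv} and the operator argument of Section~\ref{sec:gen}.

\subsection{Statements}

Let $H=L^2_{\rm sym}(\R^n,\mu)$ and $\HH=L^2_{\rm sym}(\R^n,\mm)$, with
scalar products antilinear in the first argument. Let $C_c$ be the space of
symmetric continuous functions on $\R^n$ with compact support. It is dense
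in both Hilbert spaces. For $\vf,\phi\in C_c$ set
\begin{align}
(T\vf)(\bx_n)&=\int d\mm(\bl_n)\,\Psi_{\bl_n}(\bx_n)\,\vf(\bl_n),\\
(S\phi)(\bl_n)&=\int d\mu(\bx_n)\,\Psi_{\bl_n}(\bx_n)\,\phi(\bx_n).
\end{align}
Symmetry is no restriction, since these integrals depend only on the
symmetrization of a test function. Let $R$ be the reflection
$Rf(\bx_n)=f(-\bx_n)$, a unitary involution of $H$ and of $\HH$. We prove the
two main theorems of \cite{III} for every $n$ and in the whole range
\eqref{cond}.

\begin{thm}\label{thmT}
If $\vf\in C_c$, then $T\vf\in H$ and $\|T\vf\|_\mu=\|\vf\|_{\mm}$. Hence
$T$ extends to an isometry $\HH\to H$.
\end{thm}

\begin{thm}\label{thmS}
{\rm (i)} If $\phi\in C_c$, then $S\phi\in\HH$ and
$\|S\phi\|_{\mm}=\|\phi\|_\mu$. Hence $S$ extends to an isometry $H\to\HH$.

\noindent{\rm (ii)} Both extensions are unitary, and
\begin{equation}
S=RT^*=RT^{-1},\qquad ST=R,\qquad TS=R.
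\end{equation}
\end{thm}

The polarized forms of the two norm identities are the precise meaning of
\eqref{orth} and \eqref{compl}.

The theorems follow from two propositions about the positive bounded weight
\begin{equation}
k(\bx_n)=K(0,\bx_n)=K(x_1)\cdots K(x_n).
\end{equation}

\begin{prop}\label{propJ}
For $\bl_n,\bg_n\in\R^n$ the integral
\begin{equation}
J_n(\bl_n,\bg_n)=\int d\mu(\bx_n)\,k(\bx_n)\,
\overline{\Psi_{\bl_n}(\bx_n)}\,\Psi_{\bg_n}(\bx_n)
\end{equation}
converges absolutely and equals $\hat d_n\,\KK(\bl_n,\bg_n)$.
\end{prop}

\begin{prop}\label{propA}
The formula
\begin{equation}\label{Adef}
(Af)(\bl_n)=\int d\mu(\bx_n)\,\sqrt{k(\bx_n)}\;\Psi_{\bl_n}(\bx_n)\,f(\bx_n)
\end{equation}
defines a bounded operator $A\colon H\to\HH$, and $A^*A$ is the operator of
multiplication by $k$.
\end{prop}

The proofs rely on positivity, so they do not cover the auxiliary statements
of \cite{III} or the results of \cite{BK} for general complex parameters.

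\section{Basic integral}

Here we prove Proposition~\ref{propJ}. The computation interchanges
integrals twice, and both interchanges are justified in
Section~\ref{sec:conv}.

\subsection{Recurrence relation}

Expand $\overline{\Psi_{\bl_n}(\bx_n)}$ by \eqref{rec} and put
$\bw_n=(\by_{n-1},0)$. Since $k(\bx_n)K(\bx_n,\by_{n-1})=K(\bw_n,\bx_n)$, the
integral over $\bx_n$ equals $d_n^{-1}[Q_n(\lambda_n)\Psi_{\bg_n}](\bw_n)$.
By \eqref{Q},
\begin{equation}\label{step1}
J_n(\bl_n,\bg_n)=\frac{d_{n-1}}{d_n}\,\KK(\lambda_n,\bg_n)
\int d\mu(\by_{n-1})\,\overline{\Psi_{\bl_{n-1}}(\by_{n-1})}\,
\Psi_{\bg_n}(\by_{n-1},0).
\end{equation}
Next expand the last factor by \eqref{rec}:
\begin{multline*}
\Psi_{\bg_n}(\by_{n-1},0)=d_{n-1}\int d\mu(\bt_{n-1})\,
e^{2\pi\imath\gamma_n(\ul{\by}_{n-1}-\ul{\bt}_{n-1})}\\
\times K(\bt_{n-1},\by_{n-1})\,k(\bt_{n-1})\,\Psi_{\bg_{n-1}}(\bt_{n-1}).
\end{multline*}
The integral over $\by_{n-1}$ in \eqref{step1}, together with this factor
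$d_{n-1}$, is now the complex conjugate of
$[Q_{n-1}(\gamma_n)\Psi_{\bl_{n-1}}](\bt_{n-1})$. A second use of \eqref{Q}
yields
\begin{equation}\label{step2}
J_n(\bl_n,\bg_n)=\frac{d_{n-1}}{d_n}\,\KK(\lambda_n,\bg_n)\,
\KK(\bl_{n-1},\gamma_n)\,J_{n-1}(\bl_{n-1},\bg_{n-1}).
\end{equation}
As $J_0=d_0=1$, we obtain
$J_n=d_n^{-1}\KK(\bl_n,\bg_n)=\hat d_n\KK(\bl_n,\bg_n)$.

\subsection{Convergence}\label{sec:conv}

Take first $\bl_n=\bg_n=\bzero$. Then every integrand above is nonnegative,
so the computation is valid by Tonelli's theorem. Its result is finite.
Hence $J_n(\bzero,\bzero)$ and both double integrals that occurred are
finite. For arbitrary real $\bl_n,\bg_n$, the first bound in \eqref{bounds}
shows that the modulus of each integrand is at most its value at
$\bl_n=\bg_n=\bzero$. So all the integrals converge absolutely and Fubini's
theorem applies. This proves Proposition~\ref{propJ}. \hfill$\Box$

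\section{Orthogonality and completeness of wave functions}

\subsection{The case $n=1$ as an example}

For $n=1$ the operator $S$ is the Fourier transform and $Af=S(\sqrt K f)$.
Relations \eqref{Q} and \eqref{dualQ} amount to
\begin{equation*}
\int dx\,e^{2\pi\imath\lambda x}K(x)=\hat d_1\KK(\lambda),\qquad
\int d\lambda\,e^{-2\pi\imath\lambda x}\,\hat d_1\KK(\lambda)=K(x).
\end{equation*}
By the first formula, $AA^*$ is convolution with $\hat d_1\KK$. By the
second, this convolution sends $Af$ to $A(Kf)$. Hence $A(A^*A-K)=0$. The
Fourier transform is injective on $L^1$, so $A^*A=K$. This says that
$\|S(\sqrt Kf)\|=\|\sqrt Kf\|$, which is Plancherel's theorem. The general
case follows the same steps.

\subsection{General case}\label{sec:gen}

We fix $n$ and drop it from tuples and operators. For $z\in\R$ put
$k_z(\bx)=K(z,\bx)$, so that $k_0=k$. The same symbol denotes the bounded
operator of multiplication by $k_z$ in $H$. Put also
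\begin{equation}
v_{\bl}=\sqrt k\,\Psi_{\bl}.
\end{equation}
We have $|v_{\bl}|\leq v_{\bzero}$ by \eqref{bounds}, and $v_{\bzero}\in H$
by Proposition~\ref{propJ}. Therefore, for every $f\in H$ the integral
$(Af)(\bl)=\int d\mu\,v_{\bl}f$ converges absolutely and is a continuous
symmetric function of $\bl$.

\begin{lemma}\label{lemrel}
The operators $A\colon H\to\HH$ and $\QQ(z)\colon\HH\to\HH$, $z\in\R$, are
bounded, and
\begin{equation}\label{rel}
AA^*=\QQ(0),\qquad \QQ(z)\,A=A\,k_z .
\end{equation}
\end{lemma}

\begin{proof}
With respect to $d\mm$, the kernel of $\QQ(z)$ has modulus
$\hat d_n\KK(\bl,\bg)$, which is unchanged under $\bl\leftrightarrow\bg$.
For the positive function $p(\bl)=\Psi_{\bl}(\bzero)$, relation
\eqref{dualQ} at $z=0$, $\bx=\bzero$ reads
\begin{equation}\label{schur}
\hat d_n\int d\mm(\bg)\,\KK(\bl,\bg)\,p(\bg)=K(0)^n\,p(\bl).
\end{equation}
This is the hypothesis of Schur's test \cite[Theorem 5.2]{HS}. Hence, for
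any function in $\HH$, the integral defining $\QQ(z)$ converges absolutely
almost everywhere, and $\|\QQ(z)\|\leq K(0)^n$.

For $\vf\in C_c$ let $B\vf=\int d\mm(\bl)\,\vf(\bl)\,\overline{v_{\bl}}$.
This function is bounded by a multiple of $v_{\bzero}$, so it lies in $H$.
By Fubini's theorem and Proposition~\ref{propJ}, for $\psi,\vf\in C_c$ and
$f\in H$,
\begin{equation*}
\langle B\psi|B\vf\rangle_\mu=\langle\psi|\QQ(0)\vf\rangle_{\mm},\qquad
\langle B\vf|f\rangle_\mu=\int d\mm\;\overline{\vf}\,Af .
\end{equation*}
The first identity shows that $B$ extends to a bounded operator $\HH\to H$
with $B^*B=\QQ(0)$. The second shows that $B^*=A$. Thus $A$ is bounded and
$AA^*=\QQ(0)$.

Finally, let $f\in C_c$. Multiply \eqref{dualQ} by $\sqrt{k(\bx)}f(\bx)$ and
integrate against $d\mu(\bx)$. The double integral converges absolutely by
the bound $|\Psi_{\bg}(\bx)|\leq p(\bg)$ and \eqref{schur}. The result is
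$\QQ(z)Af=A(k_zf)$, and it extends to all $f\in H$ by continuity.
\end{proof}

\begin{lemma}\label{leminj}
The operator $A$ is injective.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the algebra spanned by the products
$k_{z_1}\cdots k_{z_m}$ with $m\geq1$ and $z_i\in\R$. Suppose that $Af=0$.
The second relation in \eqref{rel} gives $A(af)=0$ in $\HH$ for all
$a\in\mathcal A$. The function $A(af)$ is continuous and $\mm>0$ almost
everywhere, so $A(af)$ vanishes at every point. At $\bl=\bzero$ this means
\begin{equation}\label{moments}
\int d\mu\;a\,v_{\bzero}f=0\qquad\text{for all }a\in\mathcal A .
\end{equation}
By symmetry we may restrict this integral to the chamber
$W=\{x_1\leq\dots\leq x_n\}$.

By (a), the functions $k_z$ are continuous, strictly positive, and vanish at
infinity. They also separate the points of $W$. Indeed, the meromorphic
function $z\mapsto\prod_jK(z-x_j)$ is determined by its values on $\R$. By
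(c), its poles on the line $\operatorname{Im}z=g^*/2$, counted with
multiplicity, are the points $x_j+\imath g^*/2$, and these determine
$\bx\in W$.

By the Stone--Weierstrass theorem, $\mathcal A$ is uniformly dense in
$C_0(W)$. The complex measure $v_{\bzero}f\,d\mu$ is finite, since
$v_{\bzero},f\in H$. So \eqref{moments} forces it to vanish. As
$v_{\bzero}>0$, we get $f=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
By Lemma~\ref{lemrel} the operator $A$ is bounded and
\begin{equation*}
A\,(A^*A)=\QQ(0)\,A=A\,k .
\end{equation*}
Lemma~\ref{leminj} allows us to cancel $A$ on the left, so $A^*A=k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmT} and \ref{thmS}]
Let $\phi\in C_c$ and $f=\phi/\sqrt k\in C_c$. Then $S\phi=Af\in\HH$ and
\begin{equation*}
\|S\phi\|_{\mm}^2=\langle f|A^*Af\rangle_\mu=\langle f|kf\rangle_\mu
=\|\phi\|_\mu^2 .
\end{equation*}
This is Theorem~\ref{thmS}(i). By \eqref{duality}, $T$ is the transform $S$
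taken at the dual parameters. These satisfy \eqref{cond}, so
Theorem~\ref{thmT} follows.

For $\vf,\phi\in C_c$, Fubini's theorem and \eqref{conj} give
$\langle T\vf|\phi\rangle_\mu=\langle\vf|RS\phi\rangle_{\mm}$. Hence
$T^*=RS$, and both $T$ and $T^*$ are isometries. So $T$ is unitary,
$S=RT^*=RT^{-1}$ is unitary, and $ST=R$. Relation \eqref{conj} also gives
$TR=RT$, whence $TS=TRT^{-1}=R$. This proves Theorem~\ref{thmS}(ii).
\end{proof}

\appendix

\section{The double sine function}\label{app}

We recall the following standard facts; see \cite{KK,R97} and
\cite[Appendix~A]{I}. For $0<\operatorname{Re}z<\omega_1+\omega_2$,
\begin{equation}\label{S2}
\ln S_2(z|\bo)=\int_0^\infty\frac{dt}{2t}
\left(\frac{\sh[(2z-\omega_1-\omega_2)t]}{\sh(\omega_1t)\,\sh(\omega_2t)}
-\frac{2z-\omega_1-\omega_2}{\omega_1\omega_2\,t}\right).
\end{equation}
The function $S_2$ continues meromorphically to $\mathbb C$. Its zeros are
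the points $-l\omega_1-m\omega_2$ with integers $l,m\geq0$, and the zero at
the origin is simple. Its poles are the points $l\omega_1+m\omega_2$ with
$l,m\geq1$. Formula \eqref{S2} shows that $S_2>0$ on
$(0,\omega_1+\omega_2)$ and that, for $c>0$,
\begin{equation}\label{S2prop}
\begin{gathered}
\overline{S_2(z)}=S_2(\bar z),\qquad S_2(z)\,S_2(\omega_1+\omega_2-z)=1,\\
S_2(cz|c\bo)=S_2(z|\bo).
\end{gathered}
\end{equation}
The known asymptotics of $S_2$ give
$K(x)\sim e^{-\pi g|x|/\omega_1\omega_2}$ as $x\to\pm\infty$.

For real $x$ we have $K(x)=|S_2(g^*/2+\imath x)|^{-2}$, and $g^*/2+\imath x$
lies in the strip where $S_2$ has neither zeros nor poles. Moreover
$S_2(\hat g^*|\hat{\bo})=S_2(g^*|\bo)=S_2(g|\bo)^{-1}$ by \eqref{S2prop}, so
$\hat d_n=d_n^{-1}>0$. Together with the asymptotics, this proves (a).

The function $\mu(x)$ has no poles on $\R$, and its only real zero is a
simple zero at $x=0$. Since $\mu(-x)=\overline{\mu(x)}$ for real $x$, we have
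$\mu(\bx_n)=\frac1{n!}\prod_{i<j}|\mu(x_i-x_j)|^2$, which proves (b).
Finally, \eqref{S2prop} gives $K(x+\imath g^*/2)=1/\mu(x)$, which proves (c).

\end{document}
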